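\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Deo}{\mathrm{Deo}}
\newcommand{\Dyck}{\mathrm{Dyck}}
\newcommand{\Park}{\mathrm{Park}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\X}{{\times}}
\newcommand{\K}{{\circ}}
\newcommand{\tcross}[2]{\draw[thick] (#1,#2+.5)--(#1+1,#2+.5) (#1+.5,#2)--(#1+.5,#2+1);}
\newcommand{\telbow}[2]{\draw[thick] (#1,#2+.5) arc(90:0:.5) (#1+.5,#2+1) arc(180:270:.5);}
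\newcommand{\tframe}{\draw[gray!50] (0,0) grid (3,2);
 \foreach \x/\y/\l in {2.5/2.3/1,1.5/2.3/2,.5/2.3/3,-.3/1.5/4,-.3/.5/5,
 3.3/1.5/1,3.3/.5/2,2.5/-.3/3,1.5/-.3/4,.5/-.3/5} \node at (\x,\y) {\small\l};}

\title{A bijection from maximal Deograms to lattice paths\\ above a linear boundary of rational slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m,n$ be coprime positive integers. Galashin and Lam showed that the maximal Deograms of an $n\times m$ rectangle are equinumerous with the lattice paths from $(0,0)$ to $(m,n)$ that stay weakly above the diagonal, and asked for a bijection. We give one. We attach a set of distinguished subwords to every lattice path boundary. Our main combinatorial result is that moving one corner of the boundary induces a bijection on these sets, once we remove a subset whose members split into two smaller subwords. Iterating this result reads a lattice path off each subword. The same construction maps the type~$A$ rational noncrossing parking functions of Galashin, Lam, Trinh and Williams bijectively to rational parking functions. The maps are composed of local replacements, involve no signs or cancellation, and can be computed and inverted in polynomial time.
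\end{abstract}

\section{Introduction}

Each rectangle in Figure~\ref{fig:deo} is filled with two kinds of tile, \emph{crossings} and \emph{elbows}, that join up to form five wires. Every wire leaves at the number at which it entered.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\tframe \tcross{0}{1}\telbow{1}{1}\telbow{2}{1}\telbow{0}{0}\tcross{1}{0}\telbow{2}{0}
\begin{scope}[shift={(6,0)}]
\tframe \telbow{0}{1}\tcross{1}{1}\telbow{2}{1}\telbow{0}{0}\telbow{1}{0}\tcross{2}{0}
\end{scope}
\end{tikzpicture}
\caption{The two maximal Deograms with $n=2$ rows and $m=3$ columns.}
\label{fig:deo}
\end{figure}

Let $m,n$ be positive integers. In a rectangle with $n$ rows and $m$ columns, wires enter on the top and left sides, travel right and down, and leave on the other two sides. Number the entrances, and separately the exits, by $1,\dots,m+n$ from the top right corner to the bottom left corner.

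\begin{definition}[Deograms]
A \emph{Deogram} is a filling of the rectangle with crossings and elbows such that
\begin{enumerate}
\item[(i)] for each $p$, wire $p$ (the wire from entrance $p$) leaves at exit $p$, and
\item[(ii)] at each elbow, the wire arriving from above has a smaller number than the wire arriving from the left; equivalently, the two wires have so far crossed an even number of times.
\end{enumerate}
It is \emph{maximal} if it has exactly $m+n-\gcd(m,n)$ elbows. Write $\Deo(m,n)$ for the set of maximal Deograms.
\end{definition}

Write $\Dyck(m,n)$ for the set of paths from $(0,0)$ to $(m,n)$, with steps $N=(0,1)$ and $E=(1,0)$, that stay weakly above the line joining these two points. Galashin and Lam \cite{GL1} proved that $|\Deo(m,n)|=|\Dyck(m,n)|$ when $m,n$ are coprime, and posed the problem of finding a bijection \cite[Section~9]{GL1}. Our objective is to solve this problem.

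It is convenient to replace tiles by letters. A \emph{word of height $n$} is a word $\beta$ in the letters $s_1,\dots,s_{n-1}$. We also write $s_i$ for the transposition $(i\ \,i+1)$, so that $vs_i$ is obtained from the list $v=v(1)\cdots v(n)$ by exchanging the entries in positions $i$ and $i+1$. Let $\bar\beta\in S_n$ be the product of the letters of $\beta$, and let $\cyc(\beta)$ be its number of cycles. The identity permutation is $e$.

\begin{definition}[Walks, and the sets $\cP(\beta)$ and $\cC(\beta)$]
A \emph{walk} on $\beta=s_{i_1}\cdots s_{i_\ell}$ is a sequence of \emph{states} $v_0,\dots,v_\ell\in S_n$ in which step $j$ is either
\begin{itemize}
\item a \emph{crossing}: $v_j=v_{j-1}s_{i_j}$, or
\item an \emph{elbow}: $v_j=v_{j-1}$, which is allowed only when $v_{j-1}(i_j)<v_{j-1}(i_j+1)$.
\end{itemize}
The walk is \emph{closed} if $v_\ell=v_0$, and \emph{tight} if it is closed and has exactly $n-\cyc(\beta)$ elbows. Let $\cP(\beta)$ be the set of tight walks on $\beta$, and let $\cC(\beta)$ be the subset having $v_0=e$.
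\end{definition}

Walks from $e$ are Deodhar's distinguished subwords \cite{Deodhar}. We shall see in Proposition~\ref{prop:separate} that no closed walk has fewer elbows than a tight one.

\begin{definition}[Boundaries and paths]
A \emph{boundary of height $n$} is a sequence $d=(d_1,\dots,d_n)$ of nonnegative integers, regarded as the path $NE^{d_1}\cdots NE^{d_n}$. Let $\cD(d)$ be the set of paths $NE^{f_1}\cdots NE^{f_n}$ satisfying
\[
f_1+\dots+f_j\le d_1+\dots+d_j\quad\text{for all $j$, with equality for $j=n$}.
\]
Let $\cL(d)$ be the set of such paths whose $N$ steps are labelled bijectively by $1,\dots,n$, with labels increasing along each vertical run.
\end{definition}

\begin{definition}[The word of a boundary]
In height $n$, put
\[
\delta=s_1s_2\cdots s_{n-1},\qquad J_j=s_js_{j+1}\cdots s_{n-1}\,s_{n-1}\cdots s_{j+1}s_j\quad(1\le j\le n),
\]
so that $J_n$ is empty. For a boundary $d$, put $J^d=J_1^{d_1}\cdots J_n^{d_n}$ and $B_d=\delta J^d$.
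\end{definition}

Suppose that $d_i\ge1$ for some $i<n$. The boundary then has a \emph{corner} at the point $(d_1+\dots+d_i,\,i)$. We can move this corner up and to the left by one cell, or we can cut the boundary there. The results are
\begin{equation}\label{eq:corner}
d^+=(d_1,\dots,d_i-1,d_{i+1}+1,\dots,d_n),\qquad d'=(d_1,\dots,d_i),\qquad d''=(d_{i+1},\dots,d_n).
\end{equation}
Table~\ref{tab:small} shows the effect of moving the first corner repeatedly in a small case. The number of tight walks lost at each move is a product of two smaller counts.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|c|}
\hline
$d$ & subscripts of $B_d$ & $|\cC(B_d)|$ & $|\cC(B_d)|-|\cC(B_{d^+})|$ & $|\cC(B_{d'})|\cdot|\cC(B_{d''})|$\\ \hline
$(1,1,2)$ & $12\;1221\;22$ & 5 & 2 & $1\cdot2$\\
$(0,2,2)$ & $12\;22\;22$ & 3 & 1 & $1\cdot1$\\
$(0,1,3)$ & $12\;22$ & 2 & 1 & $1\cdot1$\\
$(0,0,4)$ & $12$ & 1 & & \\ \hline
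\end{tabular}
\caption{Numbers of tight walks from $e$ for four boundaries of height 3.}
\label{tab:small}
\end{table}

We explain this by a strategy resembling that of Firoozi, Jedwab and Rattan \cite{FJR}. They count lattice paths according to the number of points on the wrong side of a line. To pass from one class of paths to the next, they cut a path and exchange two of its pieces. This gives a bijection after the removal of an exceptional subset, whose members are concatenations of two smaller paths at a point of the line. Our decomposition of walks has a similar form, with a corner of the boundary in the role of that point.

\subsection{Main combinatorial result and consequences}

\begin{thm}[Main combinatorial result]\label{thm:corner}
Let $d$ be a boundary of height $n$ with $d_i\ge1$ for some $i<n$, and define $d^+,d',d''$ by \eqref{eq:corner}. The construction of Section~\ref{sec:corner} gives bijections
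\begin{align*}
\cC(B_d)&\longrightarrow \cC(B_{d^+})\ \sqcup\ \big(\cC(B_{d'})\times\cC(B_{d''})\big),\\
\cP(B_d)&\longrightarrow \cP(B_{d^+})\ \sqcup\ \Big(\tbinom{[n]}{i}\times\cP(B_{d'})\times\cP(B_{d''})\Big),
\end{align*}
where $\binom{[n]}{i}$ is the set of $i$-subsets of $\{1,\dots,n\}$.
\end{thm}

We call the walks sent to the second set of each union \emph{exceptional}. They turn out to correspond to the paths through the corner.

\begin{cor}[Arbitrary boundary]\label{cor:any}
For every boundary $d$, iteration of Theorem~\ref{thm:corner} gives bijections $\cC(B_d)\to\cD(d)$ and $\cP(B_d)\to\cL(d)$.
\end{cor}

\begin{proof}
We use induction on the \emph{area} $\sum_j(n-j)d_j$, for all heights at once. If the area is 0 then $B_d=\delta$, and a tight walk has an elbow at each of the $n-1$ letters. Its only state is therefore increasing, and so equals $e$. The only path is $N^nE^{d_n}$, which has one labelling. All four sets have one element.

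Otherwise, let $i$ be least with $d_i\ge1$. Then $i<n$, and each of $d^+,d',d''$ has smaller area than $d$. A path in $\cD(d)$ lies outside $\cD(d^+)$ exactly when $f_1+\dots+f_i=d_1+\dots+d_i$. These paths are precisely the concatenations of a path in $\cD(d')$ with a path in $\cD(d'')$. They satisfy $f_i\ge d_i\ge1$, so no vertical run meets both pieces. A labelling of the concatenation therefore amounts to the set of labels used in the first piece together with a labelling of each piece. Hence
\[
\cD(d)\cong\cD(d^+)\sqcup\big(\cD(d')\times\cD(d'')\big),\qquad
\cL(d)\cong\cL(d^+)\sqcup\Big(\tbinom{[n]}{i}\times\cL(d')\times\cL(d'')\Big).
\]
Apply Theorem~\ref{thm:corner}, and then the inductive hypothesis to each factor.
\end{proof}

Because $i$ is chosen least, $d'$ has area 0 and the recursion does not branch. At each round we either move the first corner, or write down the piece $N^iE^{d_i}$ of the path and continue with $d''$.

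\subsection{The boundary of rational slope and the main bijection}

The lowest path in $\Dyck(m,n)$ is the boundary $d(m,n)$ given by
\begin{equation}\label{eq:rational}
d_j=\lfloor jm/n\rfloor-\lfloor (j-1)m/n\rfloor\qquad(1\le j\le n).
\end{equation}
Thus $\Dyck(m,n)=\cD(d(m,n))$. For coprime $m,n$, the members of $\Park(m,n)=\cL(d(m,n))$ are the \emph{rational parking functions}. The next result connects this boundary to the rectangle; we prove it in Section~\ref{sec:straight}.

\begin{thm}[From the rectangle to the boundary]\label{thm:straight}
Let $\delta$ have height $n$. The constructions of Section~\ref{sec:straight} give
\begin{enumerate}
\item[(i)] a bijection $\Deo(m,n)\to\cC(\delta^m)$, for all $m,n$;
\item[(ii)] bijections $\cC(\delta^m)\to\cC(B_{d(m,n)})$ and $\cP(\delta^m)\to\cP(B_{d(m,n)})$, for coprime $m,n$.
\end{enumerate}
\end{thm}

\begin{thm}[Main bijection]\label{thm:main}
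Let $m,n$ be coprime. There are bijections
\[
\Deo(m,n)\longrightarrow\cC(\delta^m)\longrightarrow\Dyck(m,n)
\qquad\text{and}\qquad
\cP(\delta^m)\longrightarrow\Park(m,n),
\]
each of which can be computed and inverted in time polynomial in $m+n$.
\end{thm}

\begin{proof}
Compose the maps of Theorem~\ref{thm:straight} with those of Corollary~\ref{cor:any}. The running time is established in Section~\ref{sec:time}.
\end{proof}

\subsection{Background on rational Catalan combinatorics}

For coprime $m,n$, cyclic rotation of paths shows that
\[
|\Dyck(m,n)|=\frac1{m+n}\binom{m+n}{n}\qquad\text{and}\qquad|\Park(m,n)|=m^{n-1};
\]
see \cite{Bizley} and \cite{ALW}, respectively. The first number is a rational Catalan number.

Deograms index the pieces of Deodhar's decomposition of an open positroid variety. Galashin and Lam \cite{GL1} obtained their count from the point count of this variety, which they related to an invariant of torus knots. Up to a symmetry of the rectangle, our Deograms are those of the top-dimensional open positroid variety in the Grassmannian of $n$-planes in $(m+n)$-space.

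Galashin, Lam, Trinh and Williams \cite{GLTW} defined rational noncrossing Catalan objects and rational noncrossing parking functions for every finite Coxeter group, and counted them using characters of Hecke algebras. For the group $S_n$ and the Coxeter word $\delta$, these objects are the members of $\cC(\delta^m)$ and $\cP(\delta^m)$. Theorem~\ref{thm:main} gives a bijective proof of both of their counts in type $A$.

\subsection{Previous work towards a bijection}

The case $m=n+1$ is elementary \cite{GL1}. More generally, when $m\equiv1\pmod n$ the walks on $\delta^m$ are in bijection with previously known noncrossing objects \cite{GLTW}.

For general coprime $m,n$, Galashin and Lam \cite{GL2} gave a recursive proof that $|\Deo(m,n)|=|\Dyck(m,n)|$, by matching a recurrence on affine permutations with the removal of lattice points. That proof is not bijective. The closest work to ours is that of Martinez \cite{Martinez}, who sets out to make this recurrence bijective using affine Deodhar diagrams. He proves a decoupling bijection and handles some of the other steps, and reduces the construction of a bijection to two problems that he leaves open \cite[Section~7]{Martinez}. We take a different route, which does not require those problems to be solved.

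Several of our ingredients are known in other forms. The words $J_j$ are Jucys--Murphy braids, and the words $B_d$ are Coxeter braids \cite{OR}. Their relation to torus knots and lattice paths, and the numerical recurrence underlying Theorem~\ref{thm:corner}, appear in \cite{GHSR,GL3}. The local rules of Section~\ref{sec:local} are bijective forms of relations in the Hecke algebra, and are instances of the continuation of normal rulings of Legendrian links \cite{PC,Kalman}. Proposition~\ref{prop:separate} is a counterpart of Martinez's decoupling. Our contribution is to connect the rectangle to the lattice paths by steps that never invert a letter, so that every step is a bijection. We prove everything that we use, apart from the standard facts about positive braids stated in Section~\ref{sec:straight}.

\section{Special cases and example of the main bijection}

We begin with rectangles having two rows.

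\begin{example}[Special case $n=2$]
Let $m=2r+1$. Then $\delta^m=s_1^{2r+1}=B_{(r,r+1)}$. A walk in $\cC(\delta^m)$ has one elbow, at letter $2j+1$ for some $0\le j\le r$. Each of the first $j$ rounds deletes two crossings and moves the corner. If $j<r$, the walk is then exceptional. Its image is $NE^{r-j}NE^{r+1+j}$ in all cases. The Deograms of Figure~\ref{fig:deo} give $j=1$ and $j=0$, and so map to $NNEEE$ and $NENEE$, respectively.
\end{example}

We next remove the assumption that the sides are coprime.

\begin{cor}[Arbitrary rectangles]
Let $a,b$ be coprime and let $g\ge1$. There is a bijection $\Deo(gb,ga)\to\Dyck(b,a)^g$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:straight}(i), we may work with $\cC(\delta^{gb})$ in height $ga$. The cycles of $\bar\delta^{\,gb}$ are the residue classes modulo $g$. When every letter is a crossing, the $r$th factor $\delta$ carries an entry congruent to $r$ modulo $g$ from the first position to the last. It therefore contributes $s_1\cdots s_{a-1}$ to the restriction to that class (Definition~\ref{def:restrict}), and nothing to the others. Each of the $g$ restrictions is thus $(s_1\cdots s_{a-1})^b$. Apply Proposition~\ref{prop:separate} and Theorem~\ref{thm:main}.
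\end{proof}

\begin{remark}[Other Coxeter words]
Any ordering $c$ of $s_1,\dots,s_{n-1}$ can be changed into $\delta$ by commuting distant letters and moving first letters to the end. The same operations change $c^m$ into $\delta^m$. By Proposition~\ref{prop:chain}, Theorem~\ref{thm:main} therefore holds with $c$ in place of $\delta$.
\end{remark}

\begin{example}[The case $m=4$, $n=3$]
We follow the five walks in $\cC(\delta^4)$ through the rules of Section~\ref{sec:proof}. In Table~\ref{tab:example}, a word is given by its subscripts and a walk by the locations of its elbows.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\delta^4$ & $B_{(1,1,2)}$ & & $B_{(0,2,2)}$ & $B_{(0,1,3)}$ & path\\
$12121212$ & $12122122$ & $\underline{11}221222$ & $1\underline{22}222$ & $1\underline{22}2$ & \\ \hline
$1,2$ & $1,2$ & $\mathbf{1},6$ & & & $NENENEE$\\
$1,8$ & $1,8$ & $\mathbf{1},8$ & & & $NENNEEE$\\
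$3,7$ & $3,5$ & $3,5$ & $1,\mathbf{2}$ & & $NNEENEE$\\
$2,6$ & $2,6$ & $5,6$ & $1,4$ & $1,\mathbf{2}$ & $NNENEEE$\\
$7,8$ & $5,8$ & $5,8$ & $1,6$ & $1,4$ & $NNNEEEE$\\ \hline
\end{tabular}
\caption{The bijection $\cC(\delta^4)\to\Dyck(4,3)$. A bold elbow makes the walk exceptional.}
\label{tab:example}
\end{table}

The second column is reached by a braid move at letters 5--7, and the third by braid moves at letters 2--4 and 4--6. The first two walks now have an elbow in the underlined pair. Their paths therefore begin with $NE$, and are completed by the case $n=2$. For the other three walks, we delete the underlined pair and move the next two letters to the end, reaching the fourth column. Two further rounds decide whether the path passes through $(2,2)$ and, if not, whether it passes through $(1,2)$.
\end{example}

\section{Proof of the main combinatorial result}
\label{sec:proof}

\subsection{Proof outline}

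We use three kinds of bijection between sets of walks. The first kind rearranges a word (Proposition~\ref{prop:chain}). The second removes a repeated letter, in one of two ways (Proposition~\ref{prop:square}). The third separates a tight walk into one walk for each cycle (Proposition~\ref{prop:separate}). To prove Theorem~\ref{thm:corner}, we rearrange $B_d$ until a repeated letter appears at the corner, and examine the two outcomes. We then use rearrangements to prove Theorem~\ref{thm:straight}.

\subsection{Local rules}
\label{sec:local}

A \emph{move} replaces a factor $s_is_h$ by $s_hs_i$, where $|i-h|\ge2$, or interchanges the factors $s_is_{i+1}s_i$ and $s_{i+1}s_is_{i+1}$. The latter is a \emph{braid move}. A \emph{rotation} replaces a word $s_i\gamma$ by $\gamma s_i$, or conversely. Write $\beta\equiv\gamma$ if the two words are joined by a chain of moves, and $\beta\sim\gamma$ if they are joined by a chain of moves and rotations. Both operations preserve $\cyc$.

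\begin{prop}[Rearrangement]\label{prop:chain}
A chain of moves and rotations from $\beta$ to $\gamma$ determines bijections $\cP(\beta)\to\cP(\gamma)$ and $\cC(\beta)\to\cC(\gamma)$.
\end{prop}

\begin{proof}
It is enough to treat a single operation, by a bijection that preserves the number of elbows.

\emph{Moves.} If two distant letters are exchanged, each keeps its type (crossing or elbow). For a braid move, let $x,y,z$ be the entries in positions $i,i+1,i+2$ just before the factor. Write $\X$ for a crossing and $\K$ for an elbow. The following table lists all eight patterns on each word, with the conditions under which they are allowed.
\[
\begin{array}{c|c|c|c}
\text{condition} & s_is_{i+1}s_i & s_{i+1}s_is_{i+1} & \text{final entries}\\ \hline
\text{none} & \X\X\X & \X\X\X & z\,y\,x\\
x<y & \K\X\X & \X\X\K & z\,x\,y\\
x<z & \X\K\X & \X\K\X & x\,y\,z\\
y<z & \X\X\K & \K\X\X & y\,z\,x\\
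y<x<z & \X\K\K & \K\X\K & y\,x\,z\\
x<y<z & \K\K\X & \K\X\K & y\,x\,z\\
x<z<y & \K\X\K & \X\K\K & x\,z\,y\\
x<y<z & \K\X\K & \K\K\X & x\,z\,y\\
x<y<z & \K\K\K & \K\K\K & x\,y\,z
\end{array}
\]
For given $x,y,z$, each allowed pattern occurs in exactly one row whose condition holds. Replace it by the other pattern in that row. This preserves the number of elbows and all states outside the factor.

\emph{Rotations, for $\cP$.} Send the walk $v_0,\dots,v_\ell$ on $s_i\gamma$ to the walk $v_1,\dots,v_\ell,v_1$ on $\gamma s_i$.

\emph{Rotations, for $\cC$.} Here we must keep the initial state $e$. Define a \emph{left step} from a state $u$ to be either a crossing to $s_iu$, which exchanges the values $i$ and $i+1$, or an elbow, which stays at $u$ and is allowed only when the value $i$ precedes the value $i+1$. We claim that a left step followed by an ordinary step on $s_h$ can be exchanged, bijectively, for an ordinary step on $s_h$ followed by a left step. The initial state $u$, the final state and the number of elbows are preserved.
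\begin{itemize}
\item Suppose $\{u(h),u(h+1)\}\ne\{i,i+1\}$. Exchanging the values $i,i+1$ does not affect whether $u(h)<u(h+1)$. Exchanging the positions $h,h+1$ does not affect whether $i$ precedes $i+1$. The two exchanges commute, so we let each step keep its type.
\item Suppose $\{u(h),u(h+1)\}=\{i,i+1\}$. Left steps and ordinary steps on $s_h$ then coincide at both $u$ and $us_h=s_iu$. We keep the same three states.
\end{itemize}
This proves the claim. Left steps and ordinary steps on $s_i$ also coincide when they start at $e$ or end at $e$. Given a walk from $e$ to $e$ on $s_i\gamma$, regard its first step as a left step, pass it through each letter of $\gamma$ in turn, and finally regard it as an ordinary step. Each stage is a bijection.
\end{proof}

\begin{prop}[A repeated letter]\label{prop:square}
There is a bijection from the walks on $\alpha s_is_i\gamma$ to the disjoint union of the walks on $\alpha\gamma$ and the walks on $\alpha s_i\gamma$. It preserves the initial and final states. It preserves the number of elbows in the first case, and reduces it by one in the second.
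\end{prop}

\begin{proof}
If both letters $s_i$ are crossings, delete both. Otherwise, let $v$ be the state after $\alpha$. The allowed patterns are $\K\K$ and $\K\X$ if $v(i)<v(i+1)$, and $\X\K$ if not. Delete one elbow. This produces each allowed step from $v$ on $s_i$ exactly once.
\end{proof}

We shall need some chains of moves. If $a\le h<b$, one braid move and some commutations give the \emph{slide}
\begin{equation}\label{eq:slide}
(s_as_{a+1}\cdots s_b)\,s_h\equiv s_{h+1}\,(s_as_{a+1}\cdots s_b).
\end{equation}
For $h>j$, applying \eqref{eq:slide} to the first half of $J_j$ and its reversal to the second half shows that $s_hJ_j\equiv J_js_h$. For $h<j-1$, commutations alone suffice. Since $J_k$ contains only letters $s_h$ with $h\ge k$, we obtain
\begin{equation}\label{eq:J}
s_hJ_j\equiv J_js_h\quad(h\ne j-1,j),\qquad J_jJ_k\equiv J_kJ_j,\qquad J_i=s_iJ_{i+1}s_i\quad(i<n).
\end{equation}

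\subsection{Separation of cycles}

\begin{definition}[Restriction]\label{def:restrict}
Let $\beta$ be a word. Colour each $p\in\{1,\dots,n\}$ by the cycle of $\bar\beta$ containing it, and consider the walk on $\beta$ from $e$ in which every step is a crossing. A letter is \emph{mixed} if it exchanges entries of different colours. For a cycle $Z$, the \emph{restriction} $\beta|_Z$ is the word of height $|Z|$ formed as follows: whenever a letter exchanges the $h$th and $(h+1)$th entries of colour $Z$, counted from the left, record $s_h$.
\end{definition}

The permutation of $\beta|_Z$ is that induced by $\bar\beta$ on $Z$, so $\cyc(\beta|_Z)=1$.

\begin{prop}[Separation]\label{prop:separate}
Let $\bar\beta$ have cycles $Z_1,\dots,Z_g$. Every closed walk on $\beta$ has at least $n-g$ elbows. There are bijections
\[
\cP(\beta)\longrightarrow\mathcal A\times\prod_{k=1}^g\cP(\beta|_{Z_k})
\qquad\text{and}\qquad
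\cC(\beta)\longrightarrow\prod_{k=1}^g\cC(\beta|_{Z_k}),
\]
where $\mathcal A$ is the set of ordered partitions $(A_1,\dots,A_g)$ of $\{1,\dots,n\}$ with $|A_k|=|Z_k|$.
\end{prop}

\begin{proof}
Let a closed walk have $r$ elbows, and let $t_1,\dots,t_r$ be the transpositions of the pairs of values that meet at them, in order. If step $j$ is the $q$th elbow, then $v_{j-1}s_{i_j}=t_qv_j$. It follows that $v_0\bar\beta=t_1\cdots t_rv_\ell$, and so
\[
v_0\bar\beta v_0^{-1}=t_1\cdots t_r.
\]
The cycles of this permutation are the sets $A_k=v_0(Z_k)$. The graph on $\{1,\dots,n\}$ with edges $t_1,\dots,t_r$ has at least $n-r$ components, and each is a union of cycles. Hence $g\ge n-r$.

Suppose that the walk is tight. Then the components are exactly the sets $A_k$. Give the values in $A_k$ the colour $Z_k$. Every elbow joins two values of the same colour, so replacing it by a crossing would not change the sequence of colours in the next state. The sequence of colours in each state is therefore the same as in Definition~\ref{def:restrict}. In particular, every mixed letter is a crossing.

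In each state, retain the entries belonging to $A_k$ and renumber them $1,\dots,|A_k|$, preserving their relative sizes. This list is unaffected by mixed letters and by letters of other colours. At the remaining letters it performs a closed walk on $\beta|_{Z_k}$. This walk has at least $|Z_k|-1$ elbows by the first paragraph. These lower bounds sum to $n-g$, so all $g$ walks are tight.

Conversely, take $(A_1,\dots,A_g)\in\mathcal A$ and a tight walk on each restriction. Place the values $A_k$ in the positions $Z_k$, in the relative order given by the initial state of the $k$th walk. Cross at each mixed letter, and follow the given walks at the other letters. At the end, the sequence of colours and the order within each colour have returned to their initial values. We obtain a tight walk on $\beta$, and the two constructions are mutually inverse.

Finally, $v_0=e$ exactly when $A_k=Z_k$ for all $k$ and each of the $g$ walks starts at $e$.
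\end{proof}

\subsection{Moving a corner}
\label{sec:corner}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $\hat d$ be obtained from $d$ by reducing $d_i$ by one. Using \eqref{eq:J}, take one factor $J_i$ to the front of $J^d$ and then past $s_{n-1},\dots,s_{i+1}$. This gives
\begin{equation}\label{eq:exposed}
B_d\equiv s_1\cdots s_{i-1}\;\underline{s_i\,s_i}\;J_{i+1}\,s_i\;s_{i+1}\cdots s_{n-1}\;J^{\hat d}.
\end{equation}
Transfer the walk to the right side by Proposition~\ref{prop:chain}. Each $\bar J_j$ is the identity, so this word has permutation $\bar\delta$, which is an $n$-cycle. Its tight walks are thus its closed walks with $n-1$ elbows. Apply Proposition~\ref{prop:square} to the underlined pair.

\textbf{Case 1: both underlined letters are crossings.} These walks correspond to the closed walks with $n-1$ elbows, that is, the tight walks, on
\[
s_1\cdots s_{i-1}\,J_{i+1}\,s_i\cdots s_{n-1}\,J^{\hat d}\ \equiv\ J_{i+1}\,\delta J^{\hat d}.
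\]
Cut this word after $J_{i+1}$ and exchange the two pieces, by rotating one letter at a time. The result is $\delta J^{\hat d}J_{i+1}\equiv B_{d^+}$. Proposition~\ref{prop:chain} gives a bijection from the walks of this case to $\cP(B_{d^+})$, and a bijection from those starting at $e$ to $\cC(B_{d^+})$.

\textbf{Case 2: at least one underlined letter is an elbow.} These are the exceptional walks. They correspond to the closed walks with $n-2$ elbows on
\[
\gamma=s_1\cdots s_{i-1}\;J_i\;s_{i+1}\cdots s_{n-1}\;J^{\hat d}.
\]
The cycles of $\bar\gamma$ are $Z_1=\{1,\dots,i\}$ and $Z_2=\{i+1,\dots,n\}$, so these are precisely the tight walks on $\gamma$.

We compute the two restrictions. Before and after each factor $J_j$, the first $i$ positions have colour $Z_1$. Within $J_j$, the entry in position $j$ travels to position $n$ and back.
\begin{itemize}
\item If $j\le i$, the letters $s_h$ of $J_j$ are mixed exactly when $h\ge i$. So $J_j$ contributes the word $J_j$ of height $i$ to $\gamma|_{Z_1}$, and nothing to $\gamma|_{Z_2}$. In particular, $J_i$ contributes nothing to either.
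\item If $j>i$, then $J_j$ contributes the word $J_{j-i}$ of height $n-i$ to $\gamma|_{Z_2}$, and nothing to $\gamma|_{Z_1}$.
\end{itemize}
The factors $s_1\cdots s_{i-1}$ and $s_{i+1}\cdots s_{n-1}$ contribute the words $\delta$ of heights $i$ and $n-i$. Therefore $\gamma|_{Z_1}=B_{d'}$ and $\gamma|_{Z_2}=B_{d''}$. Proposition~\ref{prop:separate} now gives the second set in each union of Theorem~\ref{thm:corner}.
\end{proof}

\subsection{From the rectangle to the boundary}
\label{sec:straight}

\begin{proof}[Proof of Theorem~\ref{thm:straight}(i)]
Put $\rho_j=s_js_{j+1}\cdots s_{j+n-1}$. Read the rectangle by columns from left to right, and each column from top to bottom. At each stage, list the wires passing from the part already read (or the entrances) to the rest, from top right to bottom left. This identifies the Deograms with the walks from $e$ to $e$ on the word $\rho_m\rho_{m-1}\cdots\rho_1$ of height $m+n$. The permutation of this word is $p\mapsto p+m$ modulo $m+n$, which has $\gcd(m,n)$ cycles. Hence $\Deo(m,n)\cong\cC(\rho_m\cdots\rho_1)$.

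For $0\le j\le m$, consider the word of height $n+j$ given by
\[
R_j=\rho_j\rho_{j-1}\cdots\rho_1\,(s_1\cdots s_{n-1})^{m-j}.
\]
Then $R_0=\delta^m$, so it suffices to give a bijection $\cC(R_j)\to\cC(R_{j-1})$ for each $j\ge1$.

The letter $s_{n+j-1}$ occurs once in $R_j$, at the end of $\rho_j$. In a walk from $e$, the largest value is in the last position until this letter is reached. An elbow is therefore allowed there, and a crossing would prevent the walk from returning to $e$. Delete this letter and the last entry of every state. This reduces both the height and the number of elbows by one. It preserves $\cyc$, because multiplication by a transposition involving the fixed point $n+j$ merely inserts that point into another cycle. We obtain a bijection from $\cC(R_j)$ to the tight walks from $e$ on
\[
(s_j\cdots s_{j+n-2})\,\rho_{j-1}\cdots\rho_1\,(s_1\cdots s_{n-1})^{m-j}.
\]
Slide the first factor through $\rho_{j-1},\dots,\rho_1$ using \eqref{eq:slide}. Each passage lowers its subscripts by one, so the resulting word is $R_{j-1}$. Apply Proposition~\ref{prop:chain}.
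\end{proof}

For part (ii) we use standard facts about the positive braid monoid, whose elements are the classes of words under $\equiv$. They can be found in \cite{Garside,EM} and \cite[Chapter~9]{Epstein}. A word is \emph{reduced} if its length is the number of inversions of its permutation. We say that $\alpha$ \emph{divides} $\beta$ if $\beta\equiv\alpha\gamma$ for some word $\gamma$.
\begin{enumerate}
\item[G1.] The monoid is cancellative, and any two elements have a greatest common divisor. Consequently, $\gcd(\beta\alpha,\beta\gamma)\equiv\beta\gcd(\alpha,\gamma)$.
\item[G2.] All reduced words of a permutation $w$ lie in one class, denoted $T_w$. Each $T_w$ divides the class $\Delta$ of the longest permutation. Moreover $\delta^n\equiv\Delta^2$, and this element is central.
\item[G3.] Write a word as a product of reduced factors. Whenever a letter $s$ divides some factor, and the preceding factor followed by $s$ is reduced, transfer $s$ to the preceding factor. When no transfer remains, the classes of the nonempty factors depend only on the class of the word; this is its \emph{normal form}. A letter divides the word exactly when it divides the first factor of the normal form.
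\end{enumerate}

\begin{prop}\label{prop:conj}
Let $m,n$ be coprime, and define $w\in S_n$ by $w(j)\equiv(j-1)m+1\pmod n$. Then $\delta^mT_w\equiv T_wB_{d(m,n)}$.
\end{prop}

\begin{proof}
We first show, for every $u\in S_n$, that
\begin{equation}\label{eq:wrap}
\delta T_u\equiv T_{\bar\delta u}\,J_j\qquad\text{where $u(j)=n$}.
\end{equation}
Choose a reduced word of $u$ of the form $\alpha\,s_{n-1}s_{n-2}\cdots s_j$, where $\alpha$ does not contain $s_{n-1}$. By \eqref{eq:slide} we have $\delta\alpha\equiv\alpha^+\delta$, where $\alpha^+$ is obtained by raising each subscript of $\alpha$ by one. Hence
\[
\delta T_u\equiv\alpha^+\,\delta\,s_{n-1}\cdots s_j=\alpha^+s_1\cdots s_{j-1}\,J_j.
\]
The reduced word $\alpha^+$ leaves the value 1 in the first position. The letters $s_1,\dots,s_{j-1}$ move this value to the right, each creating an inversion. So $\alpha^+s_1\cdots s_{j-1}$ is reduced, and its permutation is $\bar\delta u$ because $\bar J_j=e$. This proves \eqref{eq:wrap}.

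The permutation $\bar\delta$ adds 1 modulo $n$. Apply \eqref{eq:wrap} with $u=w,\bar\delta w,\dots,\bar\delta^{m-1}w$. The factor $J_j$ is produced once for each multiple of $n$ among
\[
(j-1)m+1,\ (j-1)m+2,\ \dots,\ jm.
\]
The number of these multiples is the entry $d_j$ in \eqref{eq:rational}. By \eqref{eq:J}, we obtain $\delta^mT_w\equiv T_{\bar\delta^mw}\,J^{d(m,n)}$.

Now $\bar\delta^mw=w\bar\delta$, since both send $j$ to $jm+1$ modulo $n$. As $w(1)=1$, each letter of $\delta$ creates an inversion when applied after $w$. Therefore $T_{w\bar\delta}\equiv T_w\delta$, and the result follows.
\end{proof}

It remains to replace conjugation by $T_w$ with rotations. The argument is a standard one for periodic braids (compare \cite[Chapter~VIII]{Foundations}).

\begin{prop}\label{prop:rotate}
Suppose that $\beta^n\equiv\Delta^{2m}$ and $\beta x\equiv x\beta'$, where $m\ge1$ and $x$ is reduced. Then $\beta\sim\beta'$, by a chain in which the number of rotations is the length of $x$.
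\end{prop}

\begin{proof}
We use induction on the length of $x$. If $x$ is empty then $\beta\equiv\beta'$, so assume that it is not.

Suppose, for a contradiction, that $\gcd(\beta,x)$ is empty. We claim that $\gcd(\beta^r,x)$ is then empty for all $r\ge1$. Assume this for $r$, and let $y$ divide both $\beta^{r+1}$ and $x$. Then $y$ divides $x\beta'\equiv\beta x$. By G1, it divides $\gcd(\beta^{r+1},\beta x)\equiv\beta\gcd(\beta^r,x)\equiv\beta$. Since $y$ also divides $x$, it is empty, which proves the claim. But $x$ divides $\beta^n$ by G2, a contradiction.

Hence some letter divides both $\beta$ and $x$. Let $s$ be the one with least subscript, and write $\beta\equiv s\gamma$ and $x\equiv sx'$. Then $\beta\sim\gamma s$ using one rotation, and $x'$ is reduced. Cancel $s$ on the left of
\[
s\gamma sx'\equiv sx'\beta'\qquad\text{and}\qquad s(\gamma s)^n\equiv\beta^ns\equiv s\Delta^{2m}.
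\]
This gives $(\gamma s)x'\equiv x'\beta'$ and $(\gamma s)^n\equiv\Delta^{2m}$. The inductive hypothesis gives $\gamma s\sim\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:straight}(ii)]
By G2, we have $(\delta^m)^n\equiv\Delta^{2m}$. Propositions~\ref{prop:conj} and~\ref{prop:rotate} give $\delta^m\sim B_{d(m,n)}$. Apply Proposition~\ref{prop:chain}.
\end{proof}

\subsection{The choice of chains and the running time}
\label{sec:time}

Each chain used above depends only on the words involved, and not on the walk. Any fixed choice of chains gives a bijection. We now specify a choice for which the running time is polynomial. All words on which we transport walks have length at most $mn$.

Every permutation has exactly one reduced word $\tau_1\cdots\tau_{n-1}$ in which each $\tau_j$ is a possibly empty run $s_js_{j-1}\cdots s_a$. A reduced word is brought to this standard form by inserting its letters one at a time. An inserted letter passes leftwards through the runs, by commutations and the reversal of \eqref{eq:slide}, until it extends one of them. Any two reduced words of one permutation are thus joined by $O(n^4)$ moves.

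Given a word of length $\ell$, start the procedure G3 with one letter in each factor. Always make the leftmost available transfer, of the letter with least subscript. Each transfer moves a letter one factor to the left, so there are at most $\ell^2$ transfers. Each requires one reduced word to be rewritten, which we do through its standard form. We can therefore compute, in polynomial time, a chain of moves between any two equivalent words, and the letters that divide a given word. We use these chains in Proposition~\ref{prop:rotate}. Everywhere else we use the slides and commutations already described.

Theorem~\ref{thm:straight}(i) has $m$ stages, and Proposition~\ref{prop:rotate} uses at most $\binom n2$ rotations. The recursion of Corollary~\ref{cor:any} does not branch, and reduces the area at each round, so it has at most $mn$ rounds. Each stage and each round uses polynomially many moves and rotations. A move changes at most three steps of a walk, and a rotation needs at most one pass along it. The bijections of Theorem~\ref{thm:main} are therefore computable in polynomial time.

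For the inverse maps, the given path determines which case of Section~\ref{sec:corner} occurs in each round. This determines the whole sequence of words, and we apply the inverse local rules in reverse order. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Theorem~\ref{thm:main} solves the problem of Galashin and Lam for all coprime $m,n$, and gives the corresponding bijection for rational parking functions. The bijection is an algorithm, and we have not shown that it is independent of the chains chosen. Two questions remain.

\begin{enumerate}
\item Galashin and Lam \cite{GL2} count the maximal Deograms of every repetition-free positroid by lattice paths avoiding a convex set. Corollary~\ref{cor:any} applies to every boundary. Can Theorem~\ref{thm:straight} be extended to these positroids, so as to give a bijection for all of them?
\item The walks of \cite{GLTW} are defined for every finite Coxeter group. Is there an analogue of Theorem~\ref{thm:corner} for the other Weyl groups, in which moving a corner is replaced by removing a root from an order ideal?
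\end{enumerate}

\end{document}
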